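\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Picard's principle for the $p$-Laplacian\\ with a Fuchsian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta_pu+Vu^{p-1}=0$ near an isolated singular point at which $|x|^pV$ is bounded. Fraas and Pinchover conjectured that the quotient of any two solutions has a limit there, and that the solution of minimal growth is unique. For $1<p\le4$, we prove both statements if $p=n$ or if $V$ has one sign. We also prove the second for every $V$ when the singular point is the origin and $p\le n$, or infinity and $p\ge n$. For general $V$ the exponent $4$ cannot be raised. In particular, the conjecture for the $n$-Laplacian is true precisely when $n\le4$.
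\end{abstract}

\section{Introduction}
Let $n\ge2$ and $1<p<\infty$, and let $\zeta$ be either the origin or the point at infinity of $\R^n$. A locally bounded potential $V$ is called {\it Fuchsian} at $\zeta$ if
\begin{equation}\label{Fuchs}
|V(x)|\le K|x|^{-p}
\end{equation}
near $\zeta$ for some constant $K$. We are concerned with positive weak solutions of
\begin{equation}\label{PDE}
-\Delta_pu+Vu^{p-1}=0,\qquad \Delta_pu:=\text{div}(|Du|^{p-2}Du).
\end{equation}

Suppose $X$ is a domain which contains a punctured neighborhood of $\zeta$, but not $\zeta$, and in which \eqref{PDE} has a positive solution. A positive solution $u$ in $X$ has {\it minimal growth away from $\zeta$} if it has the following property. Whenever $E$ is a closed neighborhood of $\zeta$ with smooth boundary $\partial E\subset X$, and $v$ is a positive supersolution in $X\setminus E$ that is continuous up to $\partial E$, the inequality $u\le v$ on $\partial E$ implies $u\le v$ in $X\setminus E$. Such solutions always exist. Fraas and Pinchover (Conjecture 1.1 of \cite{FP}) proposed that the following hold for every Fuchsian potential.
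\begin{enumerate}
\item[(R)] For any two positive solutions $u,v$ near $\zeta$, the limit $\lim_{x\to\zeta}u(x)/v(x)$ exists in $[0,\infty]$.
\item[(P)] Up to a constant factor, only one positive solution in $X$ has minimal growth away from $\zeta$.
\end{enumerate}
Statement (R) implies (P). When $\zeta=0$, (P) is known as Picard's principle. When $\zeta=\infty$ and $X=\R^n$, it is the positive Liouville theorem.

Pinchover \cite{Pin} proved both statements for $p=2$. For $p\ne2$, they were established in \cite{FP} for radial potentials and for weakly Fuchsian ones, which become $0$ after taking finitely many dilation limits. More general operators and potentials are treated by Giri and Pinchover \cite{GP1,GP2} and by Hou \cite{Hou}. As explained in \cite{FP}, the conjecture would follow from a strong comparison principle. However, the known principles of this kind at critical points, such as those in \cite{DS,Le}, require much more of the equation than a bound on $V$. Our results impose no symmetry, regularity or smallness on $V$.

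\begin{thm}\label{RatioThm}
Suppose $1<p\le4$ and $V$ is Fuchsian at $\zeta$. If $p=n$, or if $V$ does not change sign near $\zeta$, then {\rm(R)} and {\rm(P)} hold.
\end{thm}

\begin{thm}\label{PicardThm}
Suppose $1<p\le4$, and that either $\zeta=0$ and $p\le n$, or $\zeta=\infty$ and $p\ge n$. Then {\rm(P)} holds for every potential which is Fuchsian at $\zeta$.
\end{thm}

Thus Picard's principle is valid for all $1<p\le n$ in dimensions $2$, $3$ and $4$. It turns out that the number $4$ belongs to the problem.

\begin{thm}\label{SharpThm}
Suppose $n\ge4$ and $(n-2)(p-4)\ge3$, and let $\zeta\in\{0,\infty\}$. There is a continuous potential satisfying \eqref{Fuchs} in $X=\R^n\setminus\{0\}$ for which {\rm(R)} and {\rm(P)} both fail.
\end{thm}

The hypothesis of Theorem \ref{SharpThm} holds whenever $5\le p\le n$, and for each $p>4$ once $n$ is large. So we have the following answer for isolated singularities.

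\begin{cor}
(i) For $p=n$, the Fraas--Pinchover conjecture is true if and only if $n\le4$.\\
(ii) Picard's principle holds for all Fuchsian potentials in all dimensions $n\ge p$ if and only if $p\le4$.
\end{cor}

Our starting point is the way Hynd and Seuffert \cite{HS} show that a bounded $p$-harmonic function on an exterior domain has a limit when $p>n$. Comparison makes its extreme values on spheres eventually monotone, rescaling produces a solution on punctured space, and a Caccioppoli inequality forces that solution to be constant. We will carry this out for $w=\log(u/v)$. For quotients, the first two steps already appear in \cite{FP}, and it is the third that has been missing. We will follow the scaled energy $r^{p-n}\int|Du|^pdx$ of \cite{HS}, adapted to quotients, through the sublevel sets of $w$ in the manner of De Giorgi \cite{DG}. The main new ingredient is a cutoff function whose gradient is controlled by the Jacobian $|dw\wedge d\log v|$. The energy controls this Jacobian when $p\le4$.

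We then deduce Theorems \ref{RatioThm} and \ref{PicardThm}. Finally, we build the example of Theorem \ref{SharpThm} around a function which is nonconstant on a connected set of critical points, a phenomenon discovered by Whitney \cite{Wh}.

\section{Positive solutions on punctured space}
We will write $\R^n_*=\R^n\setminus\{0\}$, $S_r=\{|x|=r\}$ and $A(r,R)=\{r<|x|<R\}$. By the Harnack inequality \cite{Ser} and the $C^{1,\gamma}$ estimates of \cite{DiB,Tol}, a positive solution of \eqref{PDE} satisfies
\begin{equation}\label{LogLip}
|x||D\log u|\le C(n,p,K)
\end{equation}
near $\zeta$, along with a scale invariant H\"older bound on $D\log u$.

It follows that any sequence $r_k\to\zeta$ has a subsequence along which $r_k^pV(r_kx)$ converges weakly$^*$ and $v(r_kx)/v(r_ke_1)$ converges in $C^1_{\rm loc}(\R^n_*)$. The limit of the latter is a positive solution for the limit potential, and we call it a {\it scaling limit} of $v$. If $\log(u/v)$ is bounded, we take the limit of $u(r_kx)/v(r_ke_1)$ at the same time. When the equation and \eqref{Fuchs} hold in all of $\R^n_*$, the radii $r_k$ may be arbitrary.

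The purpose of this section is to prove a Liouville-type assertion.

\begin{prop}\label{Liouville}
Suppose \eqref{Fuchs} holds in $\R^n_*$ and $u,v$ are positive solutions there. Assume $w=\log(u/v)$ has minimum $0$ and maximum $M$ on every sphere $S_r$. Then $M=0$ in each of the following cases.
\begin{enumerate}[(a)]
\item $|x|^{n-p}v^p$ is bounded.
\item $v$ is constant.
\item $p\le4$, and there are $c,C>0$ such that for all $x,y\in\R^n_*$
\begin{equation}\label{Proper}
\left|\log\frac{v(x)}{v(y)}\right|\ge c\left|\log\frac{|x|}{|y|}\right|-C.
\end{equation}
\end{enumerate}
\end{prop}

\subsection{A Caccioppoli inequality for quotients}
Set $\underline p=\min\{p,2\}$, $\overline p=\max\{p,2\}$ and
$$
\Phi(g,s):=(g+s)^{p-2}s^2,\qquad g,s\ge0.
$$
As functions of $s$, $\Phi(g,s)/s^{\underline p}$ is nondecreasing and $\Phi(g,s)/s^{\overline p}$ is nonincreasing. Considering the cases $s'\le\epsilon s$ and $s'>\epsilon s$ gives
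\begin{equation}\label{Young}
\frac{\Phi(g,s)}{s}s'\le\epsilon\Phi(g,s)+\epsilon^{1-\overline p}\Phi(g,s'),\qquad 0<\epsilon\le1.
\end{equation}
The test functions below are those of D\'iaz and Sa\'a \cite{DiazSaa}, and $\Phi$ corresponds to the simplified energy of \cite{PTT}.

\begin{lem}\label{Cacc}
Let $\Omega$ be open and bounded and $V\in L^\infty(\Omega)$. Suppose $u_1$ is a solution and $u_2$ a supersolution of \eqref{PDE}, with $\log u_i\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. Put $f=(\log u_1-\log u_2)^+$, and let $g$ be either $|D\log u_1|$ or $|D\log u_2|$. If $0\le\eta\le1$ is Lipschitz and $\eta f\in W^{1,p}_0(\Omega)$, then
\begin{equation}\label{CaccIneq}
\int_\Omega\eta^{\overline p}u_1^p\,\Phi(g,|Df|)dx\le C(p)\int_\Omega u_1^p\,\Phi\big(g,\min\{f,1\}|D\eta|\big)dx.
\end{equation}
\end{lem}
\begin{proof}
Let $\xi_i=D\log u_i$ and $R(\xi,\xi')=|\xi|^p-|\xi'|^p-p|\xi'|^{p-2}\xi'\cdot(\xi-\xi')\ge0$. Test the relation for $u_i$ with $\eta^{\overline p}(u_1^p-u_2^p)^+u_i^{1-p}$ and subtract. The terms with $V$ cancel, leaving
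$$
\int_{\{f>0\}}\eta^{\overline p}\big(u_1^pR(\xi_1,\xi_2)+u_2^pR(\xi_2,\xi_1)\big)dx\le\overline p\int_\Omega\eta^{\overline p-1}(u_1^p-u_2^p)^+\big||\xi_1|^{p-2}\xi_1-|\xi_2|^{p-2}\xi_2\big||D\eta|dx.
$$
On $\{f>0\}$ we have $Df=\xi_1-\xi_2$ and $g+|Df|$ is comparable to $|\xi_1|+|\xi_2|$. The standard vector inequalities therefore read
$$
R(\xi_1,\xi_2)\ge c\,\Phi(g,|Df|),\qquad \big||\xi_1|^{p-2}\xi_1-|\xi_2|^{p-2}\xi_2\big|\le C\,\frac{\Phi(g,|Df|)}{|Df|}.
$$
Also $(u_1^p-u_2^p)^+\le pu_1^p\min\{f,1\}$. Now apply \eqref{Young} with $\epsilon\eta$ in place of $\epsilon$, and absorb the first term.
\end{proof}

Taking $\eta\equiv1$ recovers the usual comparison principle on bounded sets. We will also need a version at $0$ or $\infty$.

\begin{cor}\label{EndComp}
Let $\{\omega,\omega'\}=\{0,\infty\}$, and let $\Omega\subset\R^n_*$ be an open set which misses a neighborhood of $\omega'$. Suppose $u_1$ is a positive solution in an open set containing $\overline\Omega\cap\R^n_*$ and a punctured neighborhood of $\omega$, that $V$ is Fuchsian at $\omega$, and that
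\begin{equation}\label{Small}
\lim_{r\to\omega}r^{n-p}\max_{S_r}u_1^p=0.
\end{equation}
If $u_2$ is a positive supersolution in $\Omega$, continuous in $\overline\Omega\cap\R^n_*$, and $u_1\le u_2$ on $\partial\Omega\cap\R^n_*$, then $u_1\le u_2$ in $\Omega$.
\end{cor}
\begin{proof}
Replacing $u_2$ by $(1+\epsilon)u_2$, we may assume $f$ vanishes near $\partial\Omega\cap\R^n_*$. Choose $\eta$ to vanish near $\omega$, with $D\eta$ supported in $A(r,2r)$ and $|D\eta|\le 2/r$. Take $g=|D\log u_1|$. By \eqref{LogLip}, the right-hand side of \eqref{CaccIneq} is at most $Cr^{n-p}\max_{S_r}u_1^p$. Letting $r\to\omega$ gives $Df=0$, and so $f=0$.
\end{proof}

\subsection{Cutoff functions}
In case (c) of Proposition \ref{Liouville}, the weight in \eqref{CaccIneq} may grow like a power, and radial cutoffs are of no use. Observe, however, that $D\eta$ matters in \eqref{CaccIneq} only where $f>0$. The next lemma provides cutoffs whose gradients are small on a prescribed set.

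We will use the isoperimetric inequality of Federer and Fleming \cite{FF} in the following form. If $\Sigma\subset\R^n$ is a compact oriented submanifold without boundary of dimension $m\ge1$, and $\psi$ is a smooth $m$-form on $\R^n$, then
\begin{equation}\label{Iso}
\left|\int_\Sigma\psi\right|\le C\,\cH^m(\Sigma)^{1+1/m}\|d\psi\|_\infty.
\end{equation}

\begin{lem}\label{Cutoff}
Let $\Lambda\ge2$, and let $W$ and $0\le f\le1$ be smooth in $\R^n_*$. Assume
\begin{equation}\label{Whyp}
|x||DW|\le\Lambda,\qquad |W|\le\Lambda\ \text{ in }A(1,2),\qquad |W(x)|\ge\Lambda^{-1}\big|\log|x|\big|-\Lambda.
\end{equation}
Further assume that any two spheres $S_r$, $S_{r'}$ are joined by a curve such that $f=0$ in $B(x,|x|/\Lambda)$ for each point $x$ of the curve. Put $J=|df\wedge dW|$.

There are an annulus $\cA=A(1/R,R)$ and $P_0\in(0,1/2)$, depending only on $n$ and $\Lambda$, with the following property. If $\int_\cA Jdx<P\le P_0$, there is a Lipschitz function $0\le\eta\le1$, supported in $\cA$ and equal to $1$ in $A(1,2)$, such that
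\begin{equation}\label{CutoffEst}
\|D\eta\|_{L^s(\{f=1\})}\le C\epsilon\|J\|_{L^s(\cA)}+C_\epsilon P^{1+1/n}
\end{equation}
for all $s\ge1$ and $\epsilon\in(0,1)$. Here $C=C(n)$ and $C_\epsilon=C(n,\Lambda,\epsilon)$.
\end{lem}
\begin{proof}
1. By Morrey's inequality and scaling, there is $C_1=C_1(n,\Lambda)$ such that
\begin{equation}\label{Morrey}
\operatorname*{osc}_{A(r,2r)}\phi\le C_1+C(n)r^{1/2}\|G\|_{L^{2n}(A(r,2r))}\quad\text{whenever}\quad|D\phi|\le\frac\Lambda{|x|}+|G|.
\end{equation}
Set $L=\Lambda+2C_1+6$. Using \eqref{Whyp}, choose $R$ so that $\{|W|\le L\}$ is a compact subset of $\cA$.

For $y$ in the rectangle $Q=(0,1)\times(-L,L)$, let $\Sigma_y=\{(f,W)=y\}$. The map $(f,W)$ is proper over $Q$. So its regular values form an open subset of $Q$ of full measure, on which $\cH^{n-2}(\Sigma_y)$ is continuous. The coarea formula gives
$$
\int_Q\cH^{n-2}(\Sigma_y)dy\le\int_\cA Jdx<P.
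$$
Hence the regular values with $\cH^{n-2}(\Sigma_y)<2P$ form an open set whose complement in $Q$ has measure at most $1/2$. Choose a smooth $0\le\chi\le1$, compactly supported in this open set, with $\int_Q(1-\chi)dy\le1$. Define
$$
\Xi(y_1,y_2)=\int_0^{y_1}\chi(s,y_2)ds,\qquad H(y_2)=\int_0^{y_2}\Xi(1,s)ds,\qquad F=\Xi(f,W)DW.
$$
The vector field $F$ is smooth and compactly supported in $\cA$, and $|F|\le\Lambda/|x|$. It vanishes where $f=0$ and equals $D(H(W))$ where $f=1$. Note also that $|H(y_2)-y_2|\le1$ for $|y_2|\le L$.

2. The functions $\omega_{ij}=\partial_iF_j-\partial_jF_i$ are the components of the form $\omega=\chi(f,W)\,df\wedge dW$. In particular $|\omega|\le J$. We claim
\begin{equation}\label{Weak}
\left|\int\omega_{ij}k\,dx\right|\le CP^{1+1/n}\|Dk\|_\infty
\end{equation}
for every smooth function $k$. If $n=2$, then $\cH^0(\Sigma_y)<1$ on the support of $\chi$. These fibers are empty, and so $\omega=0$. If $n\ge3$, the integral in \eqref{Weak} is $\int\omega\wedge\psi$ for an $(n-2)$-form $\psi$ with $|d\psi|\le|Dk|$. By the coarea formula and \eqref{Iso},
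$$
\left|\int\omega\wedge\psi\right|=\left|\int_Q\chi(y)\int_{\Sigma_y}\psi\,dy\right|\le C(2P)^{1/(n-2)}P\,\|Dk\|_\infty.
$$
This verifies \eqref{Weak}.

3. Let $\Gamma$ be the fundamental solution of $\Delta$, and set $\phi=\Gamma*\text{div}F$ and $G=F-D\phi$. Then
$$
G_j=\sum_i\partial_i\Gamma*\omega_{ij}.
$$
Cutting off smoothly at radius $\epsilon$, we can write $\partial_i\Gamma$ as a kernel with $L^1$ norm at most $C\epsilon$ plus a smooth kernel with gradient at most $C\epsilon^{-n}$. Young's inequality and \eqref{Weak} give
\begin{equation}\label{Gest}
\|G\|_{L^s(\cA)}\le C\epsilon\|J\|_{L^s(\cA)}+C_\epsilon P^{1+1/n}.
\end{equation}

In addition, $\|G\|_{L^1(B_{4R})}\le C(n,R)P$, while the Calder\'on--Zygmund inequality bounds $\|G\|_{L^{4n}}$ in terms of $n$ and $\Lambda$. By interpolation, $\|G\|_{L^{2n}(B_{4R})}$ is as small as we like once $P_0$ is small.

Take a curve in $\overline\cA$ joining $S_{1/R}$ to $S_R$ as in the hypothesis. It is covered by a bounded number of balls of radius $1/(\Lambda R)$ centered on it, and $D\phi=-G$ in each of them. So the oscillation of $\phi$ along the curve is at most $C(n,\Lambda)\|G\|_{L^{2n}(B_{4R})}$. The curve meets every sphere in $\cA$. In view of \eqref{Morrey}, we can fix $P_0$ and subtract a constant from $\phi$ so that
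$$
|\phi|\le C_1+1\quad\text{in }\cA.
$$

4. The function $\Theta=H(W)-\phi$ satisfies $|\Theta-W|\le C_1+2$ in $\{|W|\le L\}$, and $D\Theta=G$ where $f=1$. Define
$$
\eta=\min\{1,(L-C_1-3-|\Theta|)^+\}
$$
in $\{|W|\le L\}$, and $\eta=0$ elsewhere. This function vanishes where $|W|\ge L-1$ and equals $1$ in $A(1,2)$. As $|D\eta|\le|G|$ almost everywhere on $\{f=1\}$, \eqref{CutoffEst} follows from \eqref{Gest}.
\end{proof}

\subsection{Flatness of quotients}
\begin{proof}[Proof of Proposition \ref{Liouville}]
Write $W=\log v$ and $g=|DW|$.

1. In case (a), apply Lemma \ref{Cacc} to $u_1=u$ and $u_2=v$ with
$$
\eta=\min\{1,(2-|\log|x||/L)^+\},\qquad L\ge1.
$$
By \eqref{LogLip}, $\Phi(g,|D\eta|)\le CL^{-\underline p}|x|^{-p}$. Since $u\le e^Mv$, the right-hand side of \eqref{CaccIneq} is at most $CL^{1-\underline p}$. Letting $L\to\infty$ shows that $w$ is constant. In case (b), $V=0$ and $u$ is a $p$-harmonic function which attains its maximum. It is therefore constant.

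2. Now assume (c), and suppose $M>0$. By comparison, no component of $\{w>M/2\}$ is relatively compact in $\R^n_*$. So this set contains curves crossing annuli $A(r_k/k,kr_k)$ for suitable $r_k$. The hypotheses pass to a scaling limit along $(r_k)$. After taking this limit, we may assume that any two spheres are joined by a curve in $\{w>M/4\}$. By \eqref{LogLip}, there is $\Lambda$ such that $w>M/8$ in $B(x,|x|/\Lambda)$ for every point $x$ of such a curve.

These properties are shared by all dilates $w(rx)$, $W(rx)-W(re_1)$. Increasing $\Lambda$, we may assume that all the dilates of $W$ satisfy \eqref{Whyp}. We will state estimates for $r=1$ and $W(e_1)=0$, with constants that are the same for every dilate.

Set
$$
\delta_k=2^{-k}M/8,\qquad D_k=\{\delta_{k+1}<w<\delta_k\},
$$
and
$$
e_k=\sup_{r>0}\ \frac{r^{p-n}}{\delta_k^2}\int_{A(r,2r)\cap\{w<\delta_k\}}\Phi(g,|Dw|)dx.
$$
If $0\le\eta\le1$ is supported in a fixed annulus and equals $1$ in $A(1,2)$, Lemma \ref{Cacc} with $u_1=e^{\delta_j}v$ and $u_2=u$ gives
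\begin{equation}\label{Level}
\int_{A(1,2)\cap\{w<\delta_j\}}\Phi(g,|Dw|)dx\le C\int_{\{w<\delta_j\}}\Phi(g,\delta_j|D\eta|)dx.
\end{equation}

Fix a smooth $0\le\varphi\le1$ which equals $1$ on $(-\infty,0.6]$ and $0$ on $[0.9,\infty)$, and put $f_k=\varphi(w/\delta_k)$. This function equals $1$ on $\{w<\delta_{k+1}\}$, and its gradient is supported in $D_k$. The sphere $S_{3/2}$ contains a point where $w=M$ and a point where $w=0$. Thus $f_k$ vanishes in a ball of fixed radius in $A(1,2)$, and equals $1$ in a ball of radius $c\delta_k$ there.

3. Suppose $p<2$, and let
$$
\mu_k=\sup_{r>0}r^{-n}|A(r,2r)\cap\{w<\delta_k\}|\ge c\delta_k^n.
$$
The cutoff $\eta=\min\{1,(\Lambda+1-|W|)^+\}$ has $|D\eta|\le g$, and $\Phi(g,\delta g)\le\delta^2g^p$. So \eqref{Level} gives $e_k\le C\mu_k\le C$. Since the gradients are bounded in $A(1,2)$, we have $|Dw|^2\le C\Phi(g,|Dw|)$ there. By the Sobolev--Poincar\'e inequality,
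$$
|A(1,2)\cap\{w<\delta_{k+1}\}|^{1-1/n}\le C\int_{A(1,2)}|Df_k|dx\le C\big(\mu_k|A(1,2)\cap D_k|\big)^{1/2}.
$$
The sets $D_k$ are disjoint. For each dilate and each $j$, there is thus a $k<j$ with $|A(1,2)\cap D_k|\le C/j$. It follows that $\mu_j\to0$. The same inequality gives $\mu_{k+1}\le C\mu_k^{n/(n-1)}$. Therefore $\mu_{k+1}/\mu_k\to0$, which contradicts $\mu_k\ge c2^{-kn}$.

4. Suppose $2\le p\le4$. Now $\Phi(g,s)\ge\max\{g^{p-2}s^2,s^p\}$, and $\Phi(g,s)\le C(s^2+s^p)$ in the annulus $\cA$ of Lemma \ref{Cutoff}. A radial cutoff in \eqref{Level} shows that $e_k\le C$. Poincar\'e's inequality applied to $f_k$ shows that
\begin{equation}\label{Lower}
e_k\ge c\,\delta_k^{n+p-2}.
\end{equation}

The Jacobian $J_k=|df_k\wedge dW|$ is supported in $D_k$ and is at most $Cg|Dw|/\delta_k$. As $p\le4$, we have
\begin{equation}\label{Four}
g^2\le Cg^{p-2}\quad\text{in }\cA.
\end{equation}
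Consequently,
$$
\int_\cA\big(J_k^2+\delta_k^{p-2}J_k^p\big)dx\le Ce_k,\qquad P_k:=\int_\cA J_kdx\le C\big(e_k|\cA\cap D_k|\big)^{1/2}.
$$
Let $j>k$, so that $f_k=1$ on $\{w<\delta_j\}$. If $P_k<P_0$, we insert the cutoff of Lemma \ref{Cutoff} in \eqref{Level} and use \eqref{CutoffEst} with $s=2$ and $s=p$. This gives
\begin{equation}\label{Key}
\frac1{\delta_j^2}\int_{A(1,2)\cap\{w<\delta_j\}}\Phi(g,|Dw|)dx\le C\epsilon^2e_k+C_\epsilon P_k^{2+2/n}.
\end{equation}
Strictly speaking, $w$ and $W$ are only $C^1$. We apply the lemma to $\varphi(\tilde w/\delta_k)$ and $\tilde W$, where $\tilde w,\tilde W$ are smooth $C^1$ approximations with $|\tilde w-w|<\delta_k/10$, and pass to the limit on the right-hand side of \eqref{Key}. For this purpose, $\Lambda$ is doubled at the outset.

For each dilate and each large $j$, we can choose $k<j$ with $|\cA\cap D_k|\le|\cA|/j$. Then $P_k\le Cj^{-1/2}$, and \eqref{Key} yields $e_j\le C\epsilon^2+C_\epsilon/j$. Hence $e_j\to0$. Since $P_k\le Ce_k^{1/2}$, we may now use \eqref{Key} with $j=k+1$ for all dilates and all large $k$:
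$$
e_{k+1}\le C\epsilon^2e_k+C_\epsilon e_k^{1+1/n}.
$$
As $\epsilon$ is arbitrary, $e_{k+1}/e_k\to0$. This contradicts \eqref{Lower}.
\end{proof}

\begin{rem}
Inequality \eqref{Four} is the only place where $p\le4$ is needed.
\end{rem}

\section{Asymptotics of quotients}
We now return to solutions defined near $\zeta$. The first lemma shows that one good scaling limit is enough. Its proof follows \cite{HS} and \cite{FP}.

\begin{lem}\label{OneLimit}
Suppose $V$ is Fuchsian at $\zeta$ and $u,v$ are positive solutions near $\zeta$. If some scaling limit of $v$ satisfies (a), (b) or (c) of Proposition \ref{Liouville}, then $\lim_{x\to\zeta}u/v$ exists in $[0,\infty]$.
\end{lem}
\begin{proof}
By comparison in annuli, $r\mapsto\min_{S_r}\log(u/v)$ is quasiconcave and $r\mapsto\max_{S_r}\log(u/v)$ is quasiconvex. Both are therefore monotone near $\zeta$, with limits $\ell_-\le\ell_+$. Their difference is bounded by \eqref{LogLip}, so we are done if either limit is infinite. Otherwise, multiply $u$ by a constant to make $\ell_-=0$. In every scaling limit, $\log(u/v)$ has minimum $0$ and maximum $\ell_+$ on each sphere. Proposition \ref{Liouville} gives $\ell_+=0$.
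\end{proof}

The choice of scales rests on an elementary fact.

\begin{lem}\label{Tri}
If $m$ is Lipschitz on $[t_0,\infty)$, at least one of the following holds.
\begin{enumerate}[(i)]
\item There are $t_k\to\infty$ with $m(t_k+s)\le m(t_k)+1/k$ for $|s|\le k$.
\item There are $c,C>0$ with $m(t')-m(t)\ge c(t'-t)-C$ for all large $t\le t'$.
\item There are $c,C>0$ with $m(t)-m(t')\ge c(t'-t)-C$ for all large $t\le t'$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose (i) fails. Then there is $k$ such that, for all large $t$, a maximum point $\pi(t)$ of $m$ on $[t-k,t+k]$ satisfies $m(\pi(t))>m(t)+1/k$.

If $\pi(t)>t$ for one such $t$, then $\pi(\pi(t))$ lies outside $[t-k,t+k]$, and so $\pi(\pi(t))>t+k$. The iterates thus increase to infinity in steps of length at most $k$, and $m$ gains at least $1/k$ at each step. As $m$ is Lipschitz, (ii) follows.

Otherwise $\pi(t)<t$ for all large $t$. Starting from $t'$, the iterates first enter $[t-k,t]$ after finitely many steps, and at least $(t'-t)/k$ steps are needed. This gives (iii).
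\end{proof}

For $r$ near $\zeta$, write $t=|\log r|$ and
$$
\ell(t)=\max_{S_r}\log v.
$$
By \eqref{LogLip}, $\ell$ is Lipschitz and differs from $\log v$ by a bounded amount. If $\ell$ satisfies (ii) or (iii), then every scaling limit of $v$ satisfies \eqref{Proper}.

\begin{proof}[Proof of Theorem \ref{RatioThm}]
First suppose that $p=n$ or $V\ge0$, and apply Lemma \ref{Tri} to $\ell$. In cases (ii) and (iii), the scaling limits satisfy (c). In case (i), some scaling limit attains its supremum over $\R^n_*$ on $S_1$. If $p=n$, this limit satisfies (a). If $V\ge0$, it is $p$-subharmonic and hence constant by the strong maximum principle, which is (b). When $V\le0$, we argue in the same way with $-\min_{S_r}\log v$ in place of $\ell$. In every case, Lemma \ref{OneLimit} gives (R).

If $u$ and $v$ both have minimal growth away from $\zeta$, then
\begin{equation}\label{Squeeze}
\min_{S_r}\frac uv\le\frac{u(x)}{v(x)}\le\max_{S_r}\frac uv
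\end{equation}
for each $x\in X$ and all $r$ close enough to $\zeta$. Letting $r\to\zeta$ gives (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{PicardThm}]
Let $u$ and $v$ have minimal growth away from $\zeta$. Under either hypothesis of the theorem,
$$
m(t):=\log\Big(r^{n-p}\max_{S_r}v^p\Big)=p\,\ell(t)-|n-p|t.
$$
Apply Lemma \ref{Tri} to $m$. In case (i), some scaling limit satisfies (a). In case (ii), $\ell$ also satisfies (ii), and we have (c). Either way $u/v$ has a limit, and \eqref{Squeeze} shows that it is constant.

In case (iii), $v$ satisfies \eqref{Small} at $\zeta$. Let $E\subset X$ be any smooth compact set containing a fixed annulus near $\zeta$. Suppose a positive supersolution in $X\setminus E$, continuous up to $\partial E$, dominates $v$ on $\partial E$. It then dominates $v$ between $E$ and $\zeta$ by Corollary \ref{EndComp}, and in the rest of $X\setminus E$ by minimal growth. A positive solution in $X$ with this property is called a ground state. By a theorem of Pinchover and Tintarev \cite{PT} (see also section 2 of \cite{FP}), if a ground state exists, every positive solution in $X$ is a multiple of it.
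\end{proof}

\section{Exponents larger than four}
We will construct $v$ so that $\log v$ grows along a fractal curve on which its gradient vanishes. Around the curve we place nested sheets on which the gradient is much larger. In \eqref{CaccIneq}, these sheets act as good conductors separated by poor ones, and they screen the curve from the rest of space. Two such curves can then carry different values of $u/v$.

Assume $n\ge4$ and $(n-2)(p-4)\ge3$. Put $\nu=(p-2)/(p-1)<1$, and fix $\alpha\in(1,n-2)$ with $\alpha(p-4)>2+\nu$. This last inequality says that
\begin{equation}\label{ab}
a:=n-1+\alpha(p-1)\ >\ b:=n+1+3\alpha+\nu.
\end{equation}
We will write points of $\R^n$ as $(t,y)\in\R\times\R^{n-1}$, with last coordinate $y_{n-1}$.

\begin{lem}\label{Curve}
There are a closed set $Z\subset\{|y|\le1/2,\ y_{n-1}=0\}$ and a function $\tau\in C^2(\R^n)$ with the following properties, where $d=\operatorname{dist}(\cdot,Z)$.
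\begin{enumerate}[(i)]
\item From each point of $Z$ there is a path in $Z$ along which $t\to\infty$, and along which $t$ never falls more than $1/2$ below its initial value.
\item $|\{d\le r,\ s\le t\le s+1\}|\le Cr^{n-1-\alpha}$ for $r\le1$ and $s\in\R$.
\item $\tau-t$, $D\tau$ and $D^2\tau$ are bounded, $|D\tau|\le Cd^\alpha$, and $\tau=t$ where $d\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $1+\alpha<n-1$, there is an arc $z:[0,1]\to\R^{n-1}$ for which $|z(s)-z(s')|$ is comparable to $|s-s'|^{1/(1+\alpha)}$. See section 4 of \cite{As}, or restrict the embedding of \cite{RV} to the singular line. Identify $\R^{n-1}$ with $\{y_{n-1}=0\}$. After a similarity, we may assume the diameter of the arc is attained between the points $0$ and $e_1/2$. The arc then lies in $\{0\le t\le1/2\}$.

Let $Z$ be the union of the arc, the segment $[e_1/2,e_1]$, and all their translates by integer multiples of $e_1$. Then (i) holds. So does (ii), as each period is covered by $Cr^{-1-\alpha}$ balls of radius $r$.

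On the arc, let $\tau$ be the affine function of the parameter with $\tau(0)=0$ and $\tau(e_1/2)=1$. Set $\tau=1$ on the segment, and extend by $\tau(x+e_1)=\tau(x)+1$. A point of the arc is no farther from an endpoint of an adjacent segment than from the rest of that segment. Hence $|\tau(x)-\tau(x')|\le C|x-x'|^{1+\alpha}$ on $Z$. Whitney's extension, with first and second derivatives prescribed to be zero on $Z$, is $C^2$ and satisfies $|D^k\tau|\le Cd^{1+\alpha-k}$ for $k=1,2$ and $d\le1$. Patching it with $t$ in $\{1/2<d<1\}$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
We will choose $T\in(0,1/100)$ first and then a small $\rho>0$. Constants written $C$ depend on neither. Constants written $C_T$ may depend on $T$.

1. {\it The sheets.} Let
$$
\sigma=t+b\log(d/\rho),
$$
with $\sigma=-\infty$ on $Z$. Where $0<d\le1$, we have $|D\sigma|\le2b/d$. Moreover, $\sigma$ decreases at a rate of at least $b/(2d)$ as we move toward a nearest point of $Z$. For integers $j\ge0$, define
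$$
Y_j=\{\sigma=jT,\ t\ge jT\}=\{d=d_j(t),\ t\ge jT\},\qquad d_j(t):=\rho e^{-(t-jT)/b}.
$$

Every point of $Y_j$ with $t\ge jT+1$ is joined to $t=\infty$ by a path in $Y_j$ along which $t$ falls less than $1$ below its initial value. To see this, move the projection $x'$ of the point onto $\{y_{n-1}=0\}$ straight to a nearest point of $Z$, and then along the path in Lemma \ref{Curve}(i). The inequality $d(x')\le d_j(t)$ persists, because $d(x')$ first decreases at unit rate while $|d_j'|<1$. So we can lift the path to $Y_j$ by setting $y_{n-1}=\pm(d_j(t)^2-d(x')^2)^{1/2}$.

For each $j$, choose a maximal family $\mathcal B_j$ of disjoint balls $B$ with centers $x_B\in Y_j$ and radii $Td(x_B)/(200b)$. Write $t_B$ and $d_B$ for the values of $t$ and $d$ at $x_B$, and call $B$ {\it deep} if $t_B\ge jT+1$. We record the following properties.
\begin{itemize}
\item The balls $3B$ cover $Y_j$. If $3B$ meets $3B'$, then $B'\subset8B$.
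\item The balls $400B$, $B\in\mathcal B_j$, have overlap at most $C$ and lie in $\{d<2\rho\}$.
\item $|\sigma-jT|<T/10$ in $9B$, and $|\sigma-jT|<5T$ in $400B$.
\item At most $C_Td_j(s)^{-1-\alpha}$ balls of $\mathcal B_j$ have $s\le t_B\le s+1$, by Lemma \ref{Curve}(ii).
\end{itemize}

2. {\it The potential.} Choose smooth $0\le\psi_j\le1$, equal to $1$ on each $8B$ and supported in the union of the balls $9B$, $B\in\mathcal B_j$, with $|D^k\psi_j|\le C_Td^{-k}$ for $k=1,2$. The sum
$$
W_1=\sum_{j\ge0}\psi_j\,d_j(t)^{1/(p-1)}\,y_{n-1}
$$
is locally finite, and its terms have disjoint supports. Since $|y_{n-1}|\le d$,
$$
|W_1|\le1,\qquad|DW_1|\le C_Td^{1/(p-1)},\qquad|D^2W_1|\le C_Td^{1/(p-1)-1}.
$$

On $\R^n_*$, let $t=\pm\log|x|$, with the sign chosen so that $t\to+\infty$ as $x\to\zeta$. Define $\gamma$ by $p\gamma\pm(n-p)=1$. Take two smooth embeddings $\theta_1,\theta_2$ of the closed ball $\{|y|\le2\}$ into $S_1$ with disjoint images. They give two charts $(t,y)\mapsto e^{\pm t}\theta_i(y)$. Set
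$$
W=\gamma\tau+W_1\ \text{ in both charts},\qquad W=\gamma t\ \text{ elsewhere},\qquad v=e^W.
$$
Then $v$ is $C^2$ and solves \eqref{PDE} with the continuous potential $V=\Delta_pW+(p-1)|DW|^p$. In the charts, $|DW|$ and $|DW|^{p-2}|D^2W|$ are bounded. So \eqref{Fuchs} holds in $\R^n_*$. Furthermore,
\begin{equation}\label{Weight}
C^{-1}e^t\le|x|^{n-p}v^p\le Ce^t.
\end{equation}
From now on, derivatives and integrals refer to the variables $(t,y)$. For small $\rho$,
\begin{equation}\label{Contrast}
|DW|\ge\tfrac14d_B^{1/(p-1)}\ \text{ in each }8B,\qquad|DW|\le Cd^\alpha\ \text{ outside the balls }9B.
\end{equation}

3. {\it Dirichlet problems.} Let $0\le h\le1$ be a smooth function of $x/|x|$ which is $0$ in the first chart and $1$ in the second. For $L>1$ and $0\le\lambda\le\rho^{1+\alpha}$, let $ve^w$ solve \eqref{PDE} in the annulus $\{|t|<L\}$ with $w=\lambda h$ on the boundary and $0\le w\le\lambda$. Such a solution exists by the method of sub- and supersolutions, as $v$ and $e^\lambda v$ are solutions. By comparison it is unique, and
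$$
\|w_\lambda-w_{\lambda'}\|_\infty\le|\lambda-\lambda'|.
$$

Let $f=w$ in the first chart and $f=\lambda-w$ in the second, extended by zero to $|t|\ge L$. The next two steps apply to either chart. Put $\Psi=\Phi(|DW|,|Df|)\ge|Df|^p$. By Lemma \ref{Cacc} and \eqref{Weight},
\begin{equation}\label{ChartCacc}
\int\eta^pe^t\Psi\le C\int e^t\,\Phi(|DW|,f|D\eta|)
\end{equation}
for locally Lipschitz $0\le\eta\le1$ supported in $\{d\le1\}$. Let $f_B$ denote the average of $f$ over $B$, and define
$$
N=\max_{B\text{ deep}}\frac{f_B}{d_B^{1+\alpha}},\qquad E_j=\int_{\{\sigma<jT,\ d<2\rho\}}e^t\Psi\quad(j\in\mathbb Z).
$$
For fixed $L$, only finitely many balls contribute to $N$. Thus $N$ is a continuous function of $\lambda$ which vanishes at $\lambda=0$. Also, the sequence $E_j$ is nondecreasing and bounded.

4. {\it An upper bound for the energy.} Fix $j\ge0$, and take $\eta=\eta_1(\sigma)\eta_2(d)$ in \eqref{ChartCacc}. Here $\eta_1$ falls linearly from $1$ to $0$ on $[(j+\frac13)T,(j+\frac23)T]$, and $\eta_2$ does so on $[2\rho,3\rho]$. The support of $D\eta$ misses all the balls $9B$, and $|D\eta|\le C/(Td)$. By \eqref{Contrast},
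$$
E_j\le C\int_{\{D\eta\ne0\}}e^t\left(\frac{f^p}{(Td)^p}+d^{\alpha p}\right).
$$

In the part of this region where $t\le jT+2$, $d$ is comparable to $\rho$ and $f\le\rho^{1+\alpha}$. By Lemma \ref{Curve}(ii), this part contributes at most $C_T\rho^ae^{jT}$.

Any other point of the region has $(j+\frac13)T\le\sigma\le(j+\frac23)T$. Moving toward $Z$, it reaches $Y_j$ within a distance $4Td/(3b)$. So it lies in $400B$ for a deep ball $B\in\mathcal B_j$. Poincar\'e's inequality gives
$$
\int_{400B}\frac{f^p}{(Td_B)^p}\le C\int_{400B}|Df|^p+C_TN^pd_B^{n+\alpha p}.
$$
On $Y_j$ we have $e^t=e^{jT}(\rho/d)^b$. Grouping the balls in unit intervals of $t$ and using \eqref{ab}, we find
$$
\sum_{B\in\mathcal B_j}e^{t_B}d_B^{n+\alpha p}\le C_Te^{jT}\rho^b\sum_{k\ge0}d_j(jT+k)^{a-b}\le C_T\rho^ae^{jT}.
$$
Altogether,
$$
E_{j-5}\le E_j\le C_0(E_{j+5}-E_{j-5})+C_T(1+N^p)\rho^ae^{jT},
$$
where $C_0$ does not depend on $T$.

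We now use the hole-filling device of Widman \cite{Wid}. With $\vartheta=C_0/(1+C_0)$,
$$
E_{j-5}\le\vartheta E_{j+5}+C_T(1+N^p)\rho^ae^{jT},\qquad j\ge0.
$$
Fix $T$ so that $\vartheta e^{10T}<1$. Iterating, and recalling that $E_j$ is bounded, we obtain
\begin{equation}\label{Ebound}
E_j\le C_T(1+N^p)\rho^ae^{jT},\qquad j\ge0.
\end{equation}

5. {\it An upper bound for the averages.} Let $B\in\mathcal B_j$ be deep. By step 1, there is a finite chain of distinct balls $B'\in\mathcal B_j$ leading from $B$ to a ball on which $f=0$, such that consecutive triples $3B'$ intersect and $t_{B'}\ge t_B-2$. For consecutive balls $B',B''$, Poincar\'e's inequality and \eqref{Contrast} give
$$
|f_{B'}-f_{B''}|^2\le C_Td_{B'}^{2-n}\int_{8B'}|Df|^2\le C_Te^{-t_{B'}}d_{B'}^{2-n-\nu}\int_{8B'}e^t\Psi.
$$
Summing along the chain and using the Cauchy--Schwarz inequality,
\begin{align*}
f_B^2&\le C_TE_{j+1}\sum_{t_{B'}\ge t_B-2}e^{-t_{B'}}d_{B'}^{2-n-\nu}\\
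&\le C_TE_{j+1}e^{-jT}\rho^{-b}\sum_{k\ge-2}d_j(t_B+k)^{b+1-n-\nu-\alpha}\\
&\le C_TE_{j+1}e^{-jT}\rho^{-b}\,d_B^{2+2\alpha}.
\end{align*}
In the last line we used the definition of $b$. Combining this with \eqref{Ebound} yields
$$
N^2\le C_T\rho^{a-b}(1+N^p).
$$
Since $a>b$, we can fix $\rho$, independently of $L$ and $\lambda$, so that $N=1$ is impossible. By continuity in $\lambda$, we conclude that $N<1$ for $\lambda=\rho^{1+\alpha}$ and every $L$.

6. {\it Conclusion.} With this $\lambda$, let $L\to\infty$ along a sequence. We obtain a solution $u=ve^w$ in $\R^n_*$ with $0\le w\le\lambda$. On every deep ball $B$, the average of $w$ is at most $d_B^{1+\alpha}$ in the first chart and at least $\lambda-d_B^{1+\alpha}$ in the second. Along $Y_0$, we have $d_B\to0$ as $x_B\to\zeta$. So $u/v$ has no limit at $\zeta$, and (R) fails.

By \eqref{Weight}, both $u$ and $v$ satisfy \eqref{Small} at the end of $\R^n_*$ opposite to $\zeta$. Corollary \ref{EndComp} shows that both have minimal growth away from $\zeta$. They are not proportional, so (P) fails as well.
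\end{proof}

\begin{rem}
For $p\le n$, Theorems \ref{PicardThm} and \ref{SharpThm} decide Picard's principle except in the interval $4<p<4+3/(n-2)$. We do not know the exact threshold in a fixed dimension $n\ge5$, nor whether Theorem \ref{RatioThm} extends to $p>4$ for potentials of one sign. For sign-changing potentials with $p\le4$ and $p\ne n$, we make no claim beyond Theorem \ref{PicardThm} and Lemma \ref{OneLimit}. The nonisolated singular points also covered by the conjecture in \cite{FP} are not treated here.
\end{rem}

\end{document}
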